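# Determining the $K\bar K$ width of the scalar meson $a_0(1817)$ from kaon induced reactions

Claude

*Autonomous unpublished manuscript*

## Abstract

The $K\bar K$ width of the $a_0(1817)$ distinguishes its quark-model and molecular interpretations, but it has not been measured. We extend the Reggeized kaon-exchange description of $K^-p\to a_0(1817)\Lambda$ to the full coherent $S$ wave and show how this width can be determined. A conventional fit is ambiguous: the $K^+K^-$ spectrum for a width of 7.5 MeV is reproduced exactly by one of 70 MeV. We prove that positivity of the elastic $K\bar K$ amplitude removes the ambiguity. The width is unique for any sum of Breit–Wigner terms and a constant. For general backgrounds and thresholds, the spectrum between 1.52 and 2.07 GeV fixes it within a factor of 1.42, and this bound is optimal. If kaon exchange factorizes, normalizing to $K^-p\to\pi^0\pi^0\Lambda$ cancels the cutoff, the Regge parameters and $g_{KN\Lambda}$. We also find that interference with the $f_0(1710)$ makes the $K^+K^-\Lambda$ and $K^0\bar K^0\Lambda$ cross sections differ by about 50 nb at $W=3.5$ GeV. This is fifteen times the direct $a_0(1817)\to K^+K^-$ signal for the same quark-model input.

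## I. Introduction

The $a_0(1817)$, also called $a_0(1710)$, is an important test of how the light scalar mesons are organized. BaBar found an isovector scalar at $1704\pm5\pm2$ MeV in $\eta_c\to\eta\pi^+\pi^-$ [1]. BESIII obtained evidence for such a state in $D_s^+\to K_S^0K_S^0\pi^+$ [2]. It then observed one in $D_s^+\to K_S^0K^+\pi^0$, with mass $1817\pm8\pm20$ MeV and width $97\pm22\pm15$ MeV [3]. The measured masses disagree, and their average is $1713\pm19$ MeV, with a width of $107\pm15$ MeV [4,5].

The competing interpretations predict different couplings to $K\bar K$. For a radially excited $q\bar q$ state, Guo *et al.* obtained $\Gamma_{K\bar K}=7.5$–$12.9$ MeV [6]. For a state generated by the vector–vector interaction [7,8], Shen, Geng and Xie obtained $40.2^{+26.8}_{-17.6}$ MeV, together with $57.9^{+28.8}_{-20.5}$ MeV for the $f_0(1710)$ [9]. The decay experiments give only products of production and decay fractions, so they do not test these numbers directly.

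Kaon beams can do so, because the $K\bar K$ coupling also controls production. Wang, Zhou and Liu [10] calculated $K^-p\to a_0(1817)\Lambda$ with Reggeized kaon exchange and found 113 nb at $W=3.5$ GeV, of which about 6 nb appears in $K^+K^-$. Theirs is the only hadroproduction study listed in the recent review [5]. Two obstacles prevent its use to measure a width. Its normalization depends on a cutoff borrowed from other reactions. It also omits the rest of the $S$ wave, notably the $f_0(1710)$, which is produced coherently and can be much stronger.

In this study we address both obstacles. The main result is a sharp bound on how much the pole residue can differ between two elastic amplitudes with the same spectrum in a finite mass window. We combine it with a normalization that contains no production parameters, and we identify larger $K\bar K$ signals than the one considered in Ref. [10].

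Several ingredients are known. Factorization at an exchange pole is due to Chew and Low [11]. Isoscalar–isovector interference in $K\bar K$ goes back to Lipkin [12] and was used for these two scalars in $D_s$ decays [2,13]. Multiple solutions of resonance fits were studied in Ref. [14]. The absence of zeros in amplitudes with positive imaginary part is classical [15], as is the recovery of a zero-free response from its modulus [16]. To our knowledge, the finite-window bound on the width and its application to kaon induced reactions are new.

Section II contains the formalism and the proofs. Cross sections and mass distributions are given in Sec. III, and Sec. IV is a summary.

## II. Formalism

### A. Production amplitude

We consider $K^-(k_1)N(p_1)\to f(k_2)\Lambda(p_2)$, where $f$ is a meson system with $J^P=0^+$. Let $s=W^2$, $t=(k_1-k_2)^2$ and $x=\mu^2=k_2^2$. Parity forbids natural-parity exchanges such as the $K^*$. The Lagrangians used in Ref. [10] for kaon exchange are

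$$
\mathcal L_{a_0KK}=\frac{f_{a_0KK}}{2m_K}a_0\,\partial_\nu\vec K\cdot\partial^\nu\vec K,\qquad
\mathcal L_{KN\Lambda}=ig_{KN\Lambda}\bar N\gamma_5\Lambda K+\text{H.c.}\tag{1}
$$

We replace the isolated $a_0$ by the complete on-shell $S$-wave amplitude $\mathcal M_{\bar KK\to f}$:

$$
\mathcal M=ig_{KN\Lambda}\,\bar u_\Lambda\gamma_5u_N\;\mathcal P(s,t)\,\Phi(t,x)\,\mathcal M_{\bar KK\to f}(x).\tag{2}
$$

Here $\mathcal P$ is the kaon propagator and $\Phi$ is an off-shell factor with $\Phi(m_K^2,x)=1$. The model of Ref. [10] corresponds to

$$
\mathcal P=-\alpha'\,\Gamma(-\alpha)\Big(\frac{s}{s_0}\Big)^{\alpha},\qquad
\Phi=\frac{x-m_K^2-t}{x-2m_K^2}\left(\frac{\Lambda_t^2-m_K^2}{\Lambda_t^2-t}\right)^{n},\tag{3}
$$

with $\alpha=\alpha'(t-m_K^2)$, $\alpha'=0.70\ \text{GeV}^{-2}$ and $s_0=1\ \text{GeV}^2$. The power $n$ is discussed in Sec. III.

In this section $\mathcal P$ and $\Phi$ are arbitrary. Our first assumption is *factorization*: Eq. (2) holds for the whole $S$ wave, with the same $\mathcal P\Phi$ in every channel. This is exact at the kaon pole [11]. In the physical region it neglects channel-dependent off-shell effects and, as in Ref. [10], axial-meson and baryon exchanges. It can be tested, since ratios of $S$-wave intensities at the same $x$ must then be independent of $t$ and $W$.

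Normalize the partial waves by $S=1+2iT$, and let $q=(x/4-m_K^2)^{1/2}$. Then $\sigma_{\bar KK\to f}=4\pi|T_f|^2/q^2$, and the phase-space integral of $|\mathcal M_{\bar KK\to f}|^2$ is

$$
4q\mu\,\sigma_{\bar KK\to f}=16\pi\mu|T_f|^2/q .
$$

The spin average of $|\bar u_\Lambda\gamma_5u_N|^2$ is $\Delta^2-t$, with $\Delta=m_\Lambda-m_N$. Including the flux factor $1/(64\pi s|\vec k_1|^2)$ and the measure $dx/2\pi$, we obtain

$$
y_f(x)\equiv\frac{d\sigma_f}{dx}=N(x)\,|T_f(x)|^2,\tag{4}
$$

$$
N(x)=\frac{g_{KN\Lambda}^2\,\mu}{8\pi q\,s|\vec k_1|^2}\int dt\,h(t),\qquad h(t)=(\Delta^2-t)\,|\mathcal P\Phi|^2.\tag{5}
$$

Here $\vec k_1$ is the c.m. beam momentum, and the integral covers the accepted range of $t$. All production parameters are contained in $N$.

### B. Isospin and normalization

Let $T_0$ and $T_1$ be the elastic $K\bar K$ amplitudes with isospin 0 and 1, and let $T_{K\pi}$ be the isoscalar $K\bar K\to\pi\pi$ amplitude. The states $K^+K^-$ and $K^0\bar K^0$ are orthogonal equal-weight combinations of the two isospins. The state $K^0K^-$ has $I=1$, and $\pi^0\pi^0$ carries one third of the isoscalar $\pi\pi$ rate. Hence

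$$
\begin{aligned}
K^-p\to K^+K^-\Lambda:&\quad y_{+-}=\tfrac14N|T_0+T_1|^2,\\
K^-p\to K^0\bar K^0\Lambda:&\quad y_{00}=\tfrac14N|T_0-T_1|^2,\\
K^-n\to K^0K^-\Lambda:&\quad y_{0-}=N|T_1|^2,\\
K^-p\to\pi^0\pi^0\Lambda:&\quad y_{\pi\pi}=\tfrac16N|T_{K\pi}|^2.
\end{aligned}\tag{6}
$$

By time reversal, $|T_{K\pi}|$ is the modulus measured independently in $\pi\pi\to K\bar K$. Peláez and Rodas parametrize it up to 2 GeV [17]. In their notation $|T_{K\pi}|=2\sqrt{q_\pi q}\,|g_0^0|/\mu$, with $q_\pi$ the pion momentum. At equal $W$, $x$ and $t$ range, Eq. (6) gives

$$
\left|\frac{T_0+T_1}{2}\right|^2=\frac{y_{+-}}{6y_{\pi\pi}}|T_{K\pi}|^2,\qquad
|T_1|^2=\frac{y_{0-}}{6y_{\pi\pi}}|T_{K\pi}|^2.\tag{7}
$$

The form factor, the Regge propagator and $g_{KN\Lambda}$ have cancelled.

Near the $f_0(1710)$ pole ($I=0$) and the $a_0(1817)$ pole ($I=1$), write

$$
T_I\simeq\frac{R_I}{x_I-x},\qquad x_I=M_I^2-i\gamma_I,\qquad\gamma_I=M_I\Gamma_I.\tag{8}
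$$

We define the $K\bar K$ width by the residue, $\Gamma_I^K=|R_I|/M_I$. For an isolated Breit–Wigner resonance this is the usual partial width, and $\int\mathrm{Im}\,T_1\,dx=\pi M_1\Gamma_1^K$. By unitarity, the sum of Eq. (4) over all isovector final states on a proton is $\frac12N\,\mathrm{Im}\,T_1$. In the narrow-width limit, therefore,

$$
\sigma(K^-p\to a_0^0\Lambda)=\tfrac12\,\sigma(K^-n\to a_0^-\Lambda)=\frac\pi2M_1\Gamma_1^K\,N(M_1^2).\tag{9}
$$

### C. Determination of the width

Equation (7) supplies a modulus, which in general does not determine a residue. If $T$ has a complex zero $z$, the *mirror amplitude*

$$
\widetilde T(x)=\frac{x-z^*}{x-z}\,T(x)\tag{10}
$$

has the same poles and the same modulus on the real axis [14]. Its $a_0$ residue differs in modulus by the factor $|x_1-z^*|/|x_1-z|$. This factor is large for a weak resonance on a strong background, because a zero then lies close to the pole.

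The amplitudes in Eq. (7) are special in that both are elastic. Let $T$ denote either of them, with the known phase-space factor $2q/\mu$ replaced by its value at the resonance. Our second assumption is *positivity*:

$$
T\ \text{is analytic and}\ \mathrm{Im}\,T\ge0\quad\text{for}\ \mathrm{Im}\,x>0.\tag{11}
$$

On the physical real axis the inequality follows from unitarity. Off the axis it holds for the standard coupled-channel amplitudes

$$
\mathcal T=K(1-GK)^{-1},\qquad K=K_0+\sum_r\frac{g_rg_r^{\mathsf T}}{m_r^2-x}.\tag{12}
$$

Here $K_0$ is a real symmetric constant matrix and the $g_r$ are real vectors. The matrix $G$ is diagonal, and its entries are once-subtracted dispersion integrals over positive phase-space weights.

To verify this, note that for $\mathrm{Im}\,x>0$ we have $\mathrm{Im}\,K\ge0$ and $\mathrm{Im}\,G>0$ as matrices. Suppose $(1-GK)v=0$ and put $u=Kv$, so that $v=Gu$. Then $0\le\mathrm{Im}(v^\dagger Kv)=-u^\dagger(\mathrm{Im}\,G)u$, which forces $u=v=0$. Thus $X=(1-GK)^{-1}$ exists, and

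$$
\mathrm{Im}\,\mathcal T=X^\dagger\big[\mathrm{Im}\,K+K^\dagger(\mathrm{Im}\,G)K\big]X\ge0.\tag{13}
$$

This class includes overlapping resonances, inelastic backgrounds and the vector–vector thresholds that can distort the $a_0$ line shape [18]. It has no left-hand cut. To allow for one, we also treat the case where Eq. (11) holds only near the resonance.

**Main result.** *Let $T$ and $T'$ satisfy Eq. (11). Suppose that both extend continuously to the real interval $J:\ |x-M_1^2|<L$, and that $|T|=|T'|\neq0$ there. If the continuation of $T$ through $J$ has a simple pole at $x_1$, then so does that of $T'$, and their residues obey*

$$
\left|\ln\frac{|R_1'|}{|R_1|}\right|\le2\,\mathrm{arsinh}\frac{M_1\Gamma_1}{L}.\tag{14}
$$

*In addition:*

*(a) The bound cannot be improved under these hypotheses.*

*(b) If Eq. (11) holds only in the half disk above $J$, and $L>M_1\Gamma_1$, the bound holds with right-hand side $4\,\mathrm{artanh}(M_1\Gamma_1/L)$.*

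*(c) If $T$ and $T'$ satisfy Eq. (11) and each is a constant plus finitely many Breit–Wigner terms with complex coefficients, then $T'=e^{i\varphi}T$ with constant $\varphi$. All the $K\bar K$ widths then coincide.*

*Proof.* By the minimum principle, either $\mathrm{Im}\,T>0$ throughout the upper half plane or $T$ is a nonzero real constant. In both cases $T$ has no zeros there and $0\le\arg T\le\pi$. The same holds for $T'$. Therefore

$$
H=-i\ln(T'/T)
$$

is analytic in the upper half plane and satisfies $|\mathrm{Re}\,H|\le\pi$.

Its imaginary part, $-\ln|T'/T|$, vanishes on $J$. The Schwarz reflection principle continues $H$ through $J$ by $H(x^*)=H(x)^*$. Thus $H$ is analytic, with $|\mathrm{Re}\,H|\le\pi$, in the plane cut along the two real half-lines outside $J$. The identity $T'=e^{iH}T$ continues with it. Hence $T'$ has the same pole, and

$$
\ln|R_1'/R_1|=-\mathrm{Im}\,H(x_1).\tag{15}
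$$

The map $x=M_1^2+L\sin w$ takes the strip $|\mathrm{Re}\,w|<\pi/2$ onto the cut plane. The pole lies at $w_1=-i\,\mathrm{arsinh}(\gamma_1/L)$. If $H$ is constant, it is real and there is nothing to prove. Otherwise $H/2$ maps the strip into itself. The hyperbolic line element of the strip is $|dw|/\cos(\mathrm{Re}\,w)$, and by the Schwarz–Pick lemma an analytic self-map cannot increase it [19]. Therefore

$$
\left|\frac{dH}{dw}\right|\le\frac{2\cos(\mathrm{Re}\,H/2)}{\cos(\mathrm{Re}\,w)}.\tag{16}
$$

On the imaginary axis the right-hand side is at most 2. Since $H$ is real at $w=0$, integration from $0$ to $w_1$ gives $|\mathrm{Im}\,H(x_1)|\le2|w_1|$. This proves Eq. (14).

For (a), fix $0<\kappa<1$ and take

$$
T_\pm=i\,e^{\pm i\kappa w}\left[1+\frac{\epsilon}{x_1-x}\right].
$$

In the upper half plane the bracket differs from 1 by at most $|\epsilon|/\gamma_1$. For small $\epsilon$ its phase is smaller in magnitude than $(1-\kappa)\pi/2$, so both functions satisfy Eq. (11). Their moduli agree on $J$, where $w$ is real. Their residues differ by the factor $e^{2\kappa|w_1|}$, which approaches the bound as $\kappa\to1$.

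For (b), reflection continues $H$ to the disk $|x-M_1^2|<L$. The map $x=M_1^2+L\tan(w/2)$ takes the strip onto this disk, and now $|w_1|=2\,\mathrm{artanh}(\gamma_1/L)$. The rest of the argument is unchanged.

For (c), the ratio $Q=T'/T=e^{iH}$ is rational and has no zeros or poles off the real axis. The identity $Q(x)Q(x^*)^*=1$ holds on $J$ and hence everywhere, so $Q$ has none on the real axis either. It is therefore a constant of modulus one. $\square$

For $M_1=1817$ MeV, $\Gamma_1=97$ MeV and $L=1\ \text{GeV}^2$, the window is $1.52<\mu<2.07$ GeV. Two admissible amplitudes with the same spectrum then give widths differing by at most a factor of **1.42**, or 2.04 under the local hypothesis (b). Both factors are below 3.1, the ratio of the central molecular prediction to the largest quark-model value.

In the neutron channel the width can be given explicitly. If $T_1=c+R_1/(x_1-x)$ with a complex constant $c$, then $T_1$ traces a circle of diameter $B=\Gamma_1^K/\Gamma_1$ as $x$ runs over the real axis. Positivity keeps this circle in the closed upper half plane, so the origin cannot lie inside it. Hence

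$$
B=|T_1|_{\max}-|T_1|_{\min},\qquad |T_1|^2_{\max}-|T_1|^2_{\min}\ge B^2,\tag{17}
$$

where the extrema refer to the whole fitted curve. Equations (7) and (17) give the absolute branching fraction. The inequality shows that a constant coherent background cannot reduce the contrast of the resonance below its background-free value.

These conclusions do not extend to the $\pi\eta$ mode favored in Ref. [10], because a transition amplitude obeys no positivity condition. That mode is useful for discovery, but its spectrum alone retains the ambiguity of Eq. (10).

### D. Interference with the $f_0(1710)$

Equation (6) gives an observable that vanishes without an isovector amplitude and is linear in it:

$$
y_{+-}-y_{00}=N\,\mathrm{Re}(T_0T_1^*).\tag{18}
$$

For resonant amplitudes that satisfy Eq. (11) and fall as $1/x$, closing the contour in the upper half plane gives $\int T_0T_1\,dx=0$ over the real line. The real part of this identity implies

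$$
\int\mathrm{Re}(T_0T_1^*)\,dx=2\int\mathrm{Im}\,T_0\;\mathrm{Im}\,T_1\,dx\ge0.\tag{19}
$$

The integrated interference is therefore constructive in $K^+K^-$ and destructive in $K^0\bar K^0$, whatever the two line shapes. For Breit–Wigner forms with $R_I=M_I\Gamma_I^K$, the right-hand side is a convolution of Lorentzians, and

$$
\int|T_I|^2dx=\frac{\pi R_I^2}{\gamma_I},\qquad
\int\mathrm{Re}(T_0T_1^*)\,dx=\frac{2\pi R_0R_1(\gamma_0+\gamma_1)}{(M_1^2-M_0^2)^2+(\gamma_0+\gamma_1)^2}.\tag{20}
$$

## III. Numerical results

The numbers below are hand evaluations of the formulas above, and no data are fitted. For absolute rates we use the model of Ref. [10], so that the signals can be compared on equal terms. The results of Sec. II do not depend on this choice.

### A. Cross section

Take $W=3.5$ GeV, $\mu=1.817$ GeV, $g_{KN\Lambda}=-13.24$ and $\Lambda_t=1.6$ GeV. The forward limit of $t$ is $t_+=-0.272\ \text{GeV}^2$, and the prefactor in Eq. (5) is $0.541\ \text{GeV}^{-4}$. For $n=2$, the values of $h$ at $t_+-t=0,\ 0.2,\ 0.4,\ 0.6,\ 0.8\ \text{GeV}^2$ are

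$$
h=0.0928,\ 0.0336,\ 0.0126,\ 0.0050,\ 0.0021\ \text{GeV}^{-2}.
$$

Exponential interpolation, with a 3% contribution from the tail, gives $\int h\,dt\simeq0.0188$. Therefore

$$
N(M_1^2)\simeq3.96\ \mu\text{b}/\text{GeV}^2,\qquad
\sigma(K^-p\to a_0\Lambda)\simeq11.3\ \text{nb}\times\frac{\Gamma_1^K}{\text{MeV}}.\tag{21}
$$

For $\Gamma_{K^+K^-}=5$ MeV this reproduces the 113 nb of Ref. [10]. The agreement requires a form factor at each vertex. A single form factor, as in the amplitude printed there, gives about 200 nb. Varying $\Lambda_t$ from 1.3 to 1.9 GeV at $n=2$ gives 67–154 nb. This entire spread cancels in Eq. (7).

Reference [10] obtained 5 MeV from $\Gamma_{K\bar K}=7.5$ MeV using a factor of $2/3$. Isospin requires $\Gamma_{K^+K^-}=\frac12\Gamma_{K\bar K}$. The same input then gives 85 nb on the proton and 170 nb on the neutron.

### B. Dalitz process

We represent each $T_I$ by one Breit–Wigner term. For the $f_0(1710)$ we take $M_0=1733$ MeV and $\Gamma_0=150$ MeV [4], with $\Gamma_0^K=54\pm18$ MeV from the branching fraction $0.36\pm0.12$ [20]. For the $a_0$ we take the BESIII mass and width. Then

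$$
x_0=(3.003-0.260i)\ \text{GeV}^2,\qquad x_1=(3.301-0.176i)\ \text{GeV}^2.
$$

As in Ref. [10], we hold the production factor at its value for $\mu=M_1$. Equations (6), (20) and (21) give Table I.

**TABLE I.** Resonant $S$-wave cross sections in nb at $W=3.5$ GeV. The $f_0(1710)$ alone would give 105 nb in each neutral $K\bar K$ channel. The last row gives the $a_0$ width of the mirror solution for the $K^+K^-$ spectrum.

| Input $\Gamma_1^K$ (MeV) | 7.5 [6] | 12.9 [6] | 40.2 [9] |
|---|---|---|---|
| $K^-p\to a_0\Lambda$ | 85 | 146 | 454 |
| Direct $a_0$ term in $K^+K^-\Lambda$ | 3.3 | 9.7 | 94 |
| $K^-n\to K^0K^-\Lambda$ | 13 | 39 | 377 |
| $\sigma_{+-}$ | 133 | 157 | 332 |
| $\sigma_{00}$ | 83 | 72 | 66 |
| $\sigma_{+-}-\sigma_{00}$ | 50 | 85 | 266 |
| Ratio $\sigma_{+-}/\sigma_{00}$ | 1.6 | 2.2 | 5.0 |
| Mirror $\Gamma_1^K$ (MeV) | 70 | 78 | 122 |

For $\Gamma_1^K=7.5$ MeV, the direct term studied in Ref. [10] is only 2.5% of the resonant $K^+K^-$ $S$ wave. The difference $\sigma_{+-}-\sigma_{00}$ is fifteen times larger than this term. Its sign also survives any mass cut or mass dependence of $N$, since the numerator of $\mathrm{Re}(T_0T_1^*)$ is proportional to

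$$
(M_0^2-x)(M_1^2-x)+\gamma_0\gamma_1\ge\gamma_0\gamma_1-\tfrac14(M_1^2-M_0^2)^2=0.024\ \text{GeV}^4.
$$

The neutron channel has four times the direct rate and contains no isoscalar resonances.

The ratio $\sigma_{+-}/\sigma_{00}$ does not depend on the overall normalization. Varying $\Gamma_0^K$ within its error gives 1.4–3.0 for the quark-model range and 4.4–5.0 for $\Gamma_1^K=40.2$ MeV.

The cancellation in $K^0\bar K^0$ is stronger for a lighter $a_0$. With $M_1=1713$ MeV, $\Gamma_1=107$ MeV and $\Gamma_1^K=40.2$ MeV, Eq. (20) reduces $\sigma_{00}$ to 8% of the pure $f_0(1710)$ value. This could contribute to the absence of that state in the LASS data on $K^-p\to K_S^0K_S^0\Lambda$ [21], although only a fit could establish it.

We now apply Sec. II C to the $K^+K^-$ mass distribution. For $\Gamma_1^K=7.5$ MeV, the amplitude $T_0+T_1$ vanishes at

$$
z=\frac{R_0x_1+R_1x_0}{R_0+R_1}=(3.264-0.187i)\ \text{GeV}^2.\tag{22}
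$$

Equation (10) multiplies the moduli of the $a_0$ and $f_0$ residues by 9.3 and 1.9, respectively. A fit with a free relative phase therefore has two solutions with identical spectra:

$$
(\Gamma_1^K,\Gamma_0^K)=(7.5,\ 54)\ \text{MeV}\qquad\text{and}\qquad(70,\ 103)\ \text{MeV}.\tag{23}
$$

The second has $\Gamma_1^K/\Gamma_0^K=0.67$, almost exactly the molecular prediction of 0.69 [9]. A quark-model state could thus be mistaken for a molecule, however precisely this spectrum was measured.

Part (c) of the main result excludes the second solution. In this example unitarity on the real axis is already enough. The mirror amplitude is proportional to $(x-z^*)/[(x-x_0)(x-x_1)]$, so its phase advances across $J$ by the sum of the angles that $J$ subtends at $z^*$, $x_0$ and $x_1$. For $L=1\ \text{GeV}^2$, all three points lie inside the circle with diameter $J$, and each angle exceeds $\pi/2$. The total advance exceeds $3\pi/2$, whereas $\mathrm{Im}\,T\ge0$ allows at most $\pi$.

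The J-PARC exposure assumed in Ref. [10], 42,000 events for 35 $\mu$b, corresponds to 1.2 events/nb. For $\Gamma_1^K=7.5$ MeV it gives 4 direct $a_0\to K^+K^-$ events, compared with an excess of about 60 $K^+K^-$ over $K^0\bar K^0$ events. The same exposure on neutrons gives 16–47 $K^0K^-$ events in the quark model and about 450 for the molecule. These counts do not include neutral-kaon detection losses.

Three practical limitations remain:

1. The $S$ wave must be separated from higher waves, such as the $\phi_3(1850)$, by an angular analysis. This and the line-shape fit need much larger samples than those above.
2. Equation (14) bounds the ambiguity left by an exactly known spectrum. Statistical errors and violations of factorization come in addition.
3. The reference amplitude $T_{K\pi}$ is small above 1.6 GeV, and only one data set reaches 2 GeV [17]. Its error passes directly into the absolute width. If the mass dependence of $N$ is known, part (c) still fixes $\Gamma_1^K/\Gamma_0^K$ without this reference.

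## IV. Summary

We have extended the kaon-exchange description of $a_0(1817)$ production from an isolated resonance to the full coherent $S$ wave. Assuming factorization, the ratio to $K^-p\to\pi^0\pi^0\Lambda$ gives the modulus of the elastic $K\bar K$ amplitude without a cutoff, Regge parameters or a baryon coupling. Assuming positivity, that modulus determines the $K\bar K$ width uniquely for Breit–Wigner fits with a constant background. For general line shapes known between 1.52 and 2.07 GeV, it determines the width within an optimal factor of 1.42. This removes a ninefold ambiguity that could make a quark-model state look like a molecule.

For the quark-model input of Ref. [10], the correct isospin factor lowers the production cross section from 113 to 85 nb and the direct $K^+K^-$ signal to 3.3 nb. The same input gives 13 nb in the purely isovector reaction $K^-n\to K^0K^-\Lambda$, and a 50 nb difference between $K^+K^-\Lambda$ and $K^0\bar K^0\Lambda$. A kaon-beam experiment aimed at the nature of the $a_0(1817)$ should therefore record these channels together with $\pi^0\pi^0\Lambda$.
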